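# Repulsive bosons in a one-dimensional harmonic trap form no fragmented condensate at any coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the two largest eigenvalues $\lambda_0\ge\lambda_1$ of the ground-state single-particle density matrix of $N$ harmonically trapped one-dimensional bosons with contact repulsion. No mode truncation or low-energy field theory is used. We prove that $\lambda_1/N\le(\ln N)^{-1+o(1)}$ uniformly in the coupling, from the ideal gas to the impenetrable gas. This follows from two estimates. If $\mu$ is the chemical potential scale in trap units, then $\lambda_1=O(\mu+\sqrt N)$, and $\lambda_0/N\to0$ whenever $\mu\gg N/\ln N$. The condensate therefore disappears before a second orbital can become macroscopic, and the fragmented phase predicted by two-mode variational theory is absent from the full model.

## I. Introduction

Long-wavelength phase fluctuations forbid condensation in an infinite one-dimensional Bose gas at positive temperature [1]. The same holds at zero temperature, given a bound on the compressibility at small wave numbers [2]. A trap removes the longest wavelengths and allows a condensate, which is expected to be lost as the repulsion grows. One may ask whether it first splits into a few macroscopically occupied orbitals, that is, whether it fragments [3].

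Fischer and Bader [4] predicted that it does. With two oscillator orbitals of variable width, they found fragmentation once their interaction measure $G_1$ exceeds about $9.8$, with up to 40% of the atoms in the second orbital. Later multiorbital calculations for $N\le100$ found only a few percent in that orbital [5].

The asymptotic results known to us concern the two ends of the coupling range. Lieb, Seiringer and Yngvason, starting from the three-dimensional gas, proved complete condensation for bounded $G_1$ and left the Thomas-Fermi regime open [6]. For impenetrable bosons the leading occupations are of order $\sqrt N$ [7]. The regime in between has been described by phase-fluctuation theory [8] and inhomogeneous Luttinger liquid theory [9], without control of the errors. Fragmentation could thus still have occurred at a coupling that grows with $N$.

Here we exclude fragmentation at every coupling. We also prove that there is no condensate on the strong-coupling side of the logarithmic crossover predicted in [8].

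The second occupation is controlled by the excitation gap and a sum rule. For the first, we apply Bogoliubov's inequality at an auxiliary positive temperature and transfer the outcome to the ground state by counting Bethe levels. This replaces the compressibility assumption of [2] and remains usable in a trap, where the gas is not integrable.

## II. Quasi-1D trapping geometry

### A. Model and results

With $\hbar=m=\omega_z=1$ and the transverse motion frozen, the Hamiltonian is

$$H_N=\sum_{j=1}^N h_j+g\sum_{i<j}\delta(x_i-x_j),\qquad h=-\tfrac12\partial_x^2+V,\quad V=\tfrac12x^2 . \tag{1}$$

The interaction measure of [4] is $G_1=Ng/\sqrt{2\pi}$. The ground state $\Psi_N$ is unique, continuous and positive, and has energy $E_N$. Its single-particle density matrix $\rho^{(1)}$ has diagonal $\rho(x)$, eigenvalues $\lambda_0\ge\lambda_1\ge\dots$, and real eigenfunctions $\phi_0,\phi_1,\dots$. Put

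$$\mu=\min\{N,\max[1,(Ng)^{2/3}]\},\qquad K=N/\mu . \tag{2}$$

Up to constant factors, these are the chemical potential and the Luttinger parameter at the trap center. Throughout, $C$ and $c$ denote positive constants independent of $N$ and $g$.

**Theorem.** *For all $N\ge3$ and $0<g<\infty$,*

$$\lambda_1\le C(\mu+\sqrt N), \tag{3}$$

$$\lambda_0\le CN\exp\!\Big[-c\ln^2\frac{\ln N}{K}\Big]\qquad\text{if }K\le\ln N . \tag{4}$$

*Consequently, uniformly in $g$,*

$$\frac{\lambda_1}{N}\le\frac{C\,e^{C\sqrt{\ln\ln N}}}{\ln N}. \tag{5}$$

*In the opposite direction,*

$$\lambda_1\ge c\,\mu\,(\lambda_0/N)^3\qquad\text{if }\mu(\lambda_0/N)^2\ge C. \tag{6}$$

To deduce (5), compare $\ln N/K$ with $e^{a\sqrt{\ln\ln N}}$, where $a=c^{-1/2}$. If it is smaller, use (3). If it is larger, (4) gives $\lambda_1\le\lambda_0\le CN/\ln N$.

We first establish two auxiliary facts about the spectrum, for which we claim no priority.

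### B. Excitation gap

For every particle number, on symmetric wave functions,

$$H_N-E_N\ge1-|\Psi_N\rangle\langle\Psi_N| . \tag{7}$$

The proof adapts the log-concavity method of Brascamp and Lieb [10], using a drift familiar from rank-based diffusions [11]. Let $X=(x_1,\dots,x_N)$, $S=\frac g2\sum_{i<j}|x_i-x_j|$ and $b=\nabla S$. In the sector $x_1<\dots<x_N$, the drift is the constant vector $b^0_j=\frac g2(2j-N-1)$.

Call a symmetric function $\phi=e^{-w}$ *$\kappa$-concave* if $w-\kappa|X|^2/2$ is convex on $\mathbb R^N$. The map

$$(M_\tau\phi)(X)=e^{-\tau|X|^2/2}\,(e^{\tau\Delta/2}\phi)\big(X+\tau b(X)\big)$$

preserves 1-concavity, for three reasons.

- The heat flow lowers $\kappa=1$ at most to $1/(1+\tau)$ [10].
- The shift preserves $\kappa$. For each permutation $\pi$, the vector $X+\tau\pi b^0$ is majorized by $X+\tau b(X)$. A symmetric convex $w$ therefore obeys $w(X+\tau b(X))=\max_\pi w(X+\tau\pi b^0)$, and a maximum of convex functions is convex.
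- The prefactor adds $\tau$, and $\tau+1/(1+\tau)\ge1$.

Take $\phi=e^{-|X|^2/2}$ and $\tau=t/m$. Let $B_s$ be Brownian motion started at a point $X$ with distinct coordinates. Completing the square in each Gaussian step gives

$$M_\tau^m\phi(X)=\mathbb E\Big[\phi(B_t)\exp\sum_{k<m}\Big\{b(B_{k\tau})\cdot(B_{(k+1)\tau}-B_{k\tau})-\tfrac\tau2|b^0|^2-\tfrac\tau2|B_{k\tau}|^2\Big\}\Big].$$

The drift is bounded, and continuous off a null set. Hence the exponentials are bounded in $L^2$, and as $m\to\infty$ the first sum converges in probability to an Itô integral. By Tanaka's formula, this integral is

$$S(B_t)-S(X)-g\sum_{i<j}\int_0^t\delta(B_{s,i}-B_{s,j})\,ds .$$

The Feynman-Kac formula then identifies the limit of $M^m_\tau\phi$ as $e^{-t|b^0|^2/2}e^{-S}e^{-tH_N}e^S\phi$. Letting $t\to\infty$ and normalizing shows that $e^{-S}\Psi_N$ is 1-concave.

The ordered sector is convex and $S$ is linear there. On it, $\Psi_N^2$ is thus $e^{-|X|^2}$ times a log-concave function. For such a density the Brascamp-Lieb inequality [10] states that $\mathrm{Var}\,F\le\frac12\langle|\nabla F|^2\rangle$. For symmetric $F$ the right side equals $\langle F\Psi_N|H_N-E_N|F\Psi_N\rangle$, which proves (7).

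### C. Convexity in the particle number

Both in the trap and on an interval with Neumann ends, the ground-state energies satisfy

$$E_{n+1}+E_{n-1}\ge2E_n . \tag{8}$$

We use a change of basis of the kind employed for spin chains and spinor bosons [12]. Take two noninteracting copies of the gas, with fields $a_\pm=(c_1\pm ic_2)/\sqrt2$ and $2n$ particles in total. The one-body part is the same for $c_{1,2}$ as for $a_\pm$. The interaction becomes

$$\frac g2\int\Big[:\!(c_1^\dagger c_1+c_2^\dagger c_2)^2\!:-\tfrac12(c_1^2+c_2^2)^\dagger(c_1^2+c_2^2)\Big]dx .$$

In the position representation of the species $c_1,c_2$, replacing each component of a wave function by its modulus does not raise the energy. The sector with both species numbers even therefore has a nonnegative ground state.

For a positive orbital $u$, consider

$$[a_+^\dagger(u)a_-^\dagger(u)]^n|0\rangle=2^{-n}[c_1^\dagger(u)^2+c_2^\dagger(u)^2]^n|0\rangle .$$

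This vector is strictly positive in the even sector and has $n$ particles in each copy. It overlaps the nonnegative ground state, whose energy is therefore at least $2E_n$.

The even sector is also the sector symmetric under $a_+\leftrightarrow a_-$. It contains the symmetrization of $\Psi_{n+1}\otimes\Psi_{n-1}$, with energy $E_{n+1}+E_{n-1}$. This gives (8).

## III. Homogeneous segments

Consider $n$ bosons on a length $L$ with no trap. Define

$$v(r)=\min(r,\sqrt{gr}),$$

which is the sound velocity at density $r$ up to a constant factor. It obeys $t\,v(r)^2\le v(tr)^2\le t^2v(r)^2$ for $t\ge1$. We abbreviate $v=v(n/L)$.

### A. Counting the levels on a ring

The Bethe equations are

$$Lk_j=2\pi m_j+2\sum_{l\ne j}\arctan\frac{g}{k_j-k_l}. \tag{9}$$

For real $m_1\le\dots\le m_n$ they have a unique solution $k_1<\dots<k_n$, which is smooth in $m$ [13]. The integer sequences label a complete set of eigenstates, with energies $\frac12\sum k_j^2$ [14].

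Separating the total momentum $P$, the energy is $P^2/2n+E_{\rm rel}(s)$, where $s_j=m_{j+1}-m_j\ge0$. We compute $E_{\rm rel}$ in the frame $\sum m_j=\sum k_j=0$.

Let $Y_j=\sum_{l>j}k_l$. Since $\sum_{l>j}m_l\ge0$, summing (9) gives

$$LY_j\ge2\sum_{i\le j<l}\arctan\frac g{k_l-k_i}. \tag{10}$$

The mean of $k_l-k_i$ over these pairs is $\bar k=nY_j/[j(n-j)]$. Jensen's inequality turns (10) into $\bar k\ge2(n/L)\arctan(g/\bar k)$, which implies $\bar k\ge v$. Hence

$$Y_j\ge v\,\frac{j(n-j)}n,\qquad E_{\rm rel}\ge\frac{nY_j^2}{2j(n-j)}\bigg|_{j=\lfloor n/2\rfloor}\ge\frac{nv^2}9\quad(n\ge2). \tag{11}$$

Differentiating (9) gives $\mathsf G\,dk=2\pi\,dm$, where

$$(\mathsf Gu)_j=Lu_j+\sum_lw_{jl}(u_j-u_l),\qquad w_{jl}=\frac{2g}{g^2+(k_j-k_l)^2}.$$

The inverse $\mathsf G^{-1}$ maps nondecreasing vectors to nondecreasing vectors. To see this, write $(\mathsf Gu)_{i+1}-(\mathsf Gu)_i$ in terms of the differences $u_{r+1}-u_r$. The off-diagonal coefficients are

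$$-\sum_{l>r}(w_{i+1,l}-w_{il})\quad(r>i),\qquad \sum_{l\le r}(w_{i+1,l}-w_{il})\quad(r<i).$$

Both are nonpositive, because $w$ decreases with distance. So $e^{-t\mathsf G}$ preserves nonnegative differences, and so does its integral $\mathsf G^{-1}$.

Let $u=\mathsf G^{-1}\mathbf 1_{\{l>j\}}$, which is nondecreasing. Then $\partial E_{\rm rel}/\partial s_j=2\pi\,k\cdot u$. From $t/(1+t^2)\le\arctan t$ and (10),

$$\sum_{l>r}(\mathsf Gk)_l=LY_r+\sum_{i\le r<l}w_{li}(k_l-k_i)\le2LY_r .$$

Both $k$ and $\mathsf Gk$ sum to zero, so summation by parts yields $Y_j=(\mathsf Gk)\cdot u\le2L\,k\cdot u$. With (11),

$$\frac{\partial E_{\rm rel}}{\partial s_j}\ge\frac{\pi v}{2L}\min(j,n-j). \tag{12}$$

At temperature $T$, the sum over $s$ of $e^{-[E_{\rm rel}(s)-E_{\rm rel}(0)]/T}$ is therefore at most

$$\prod_{j\ge1}\big(1-e^{-\pi vj/2LT}\big)^{-2}\le e^{CLT/v}.$$

For fixed $s$, the allowed values of $P$ are spaced by $2\pi n/L$. They contribute a factor of at most $1+\sqrt{LT/v}$. If $E^{\rm per}$ is the ground-state energy, we obtain

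$$\mathrm{Tr}\,e^{-(H^{\rm per}-E^{\rm per})/T}\le e^{C(1+LT/v)} . \tag{13}$$

### B. Boundary conditions

For $0<d\le L/2$, the ordered periodic, Dirichlet and Neumann eigenvalues obey

$$E_j^{\rm per}(n,L+2d)\le E_j^{\rm D}(n,L+2d)\le E_j^{\rm N}(n,L)+Cn/d^2 . \tag{14}$$

The first inequality follows from the min-max principle. For the second we use the reflection construction of [15].

Extend a function on $[0,L]$ evenly across $x=0$, and multiply it on $[-d,d]$ by $\chi(x)=\sin[\frac\pi4(1+x/d)]$. Do the same at $x=L$ and in every coordinate. Since $\chi(x)^2+\chi(-x)^2=1$, this is an isometry into the Dirichlet form domain, and it adds at most $C/d^2$ to the kinetic energy per particle. Since $\chi(x)^4+\chi(-x)^4\le1$, it does not raise the interaction energy. Min-max gives (14).

Write $E(n,L)$ for the Neumann ground-state energy. Then

$$\frac{nv^2}{36}-\frac{Cn}{L^2}\le E(n,L)\le2nv^2 . \tag{15}$$

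The lower bound follows from (11) and (14) with $d=L/2$, and is trivial for $n=1$. The upper bound follows by using the constant function and the impenetrable ring ground state as trial states.

Rescaling shows that $E(n,L')\le(L/L')^2E(n,L)$ for $L'\le L$. Suppose now that $n\le CL$ and $L\ge8$, so that $E(n,L)\le Cn$. Taking $d=L^{1/3}$ in (14) and using (13), we find

$$E^{\rm D}(n,L)\le E(n,L)+CnL^{-2/3}, \tag{16}$$

$$F(T):=-T\ln\mathrm{Tr}\,e^{-H^{\rm N}/T}\ge E(n,L)-CnL^{-2/3}-CT(1+LT/v). \tag{17}$$

## IV. Occupation of the second orbital

### A. Sum rule

Let $\mu_+=E_{N+1}-E_N$ and $\mu_-=E_N-E_{N-1}$. For a real normalized orbital $f$, the standard double-commutator sum rule [16] reads

$$\langle a^\dagger(f)(H-E_N)a(f)\rangle+\langle a(f)(H-E_N)a^\dagger(f)\rangle=\langle f|h+2g\rho|f\rangle . \tag{18}$$

Choose $f$ in the span of $\phi_0$ and $\phi_1$ such that $a(f)\Psi_N\perp\Psi_{N-1}$. This is a single linear condition. The occupation $n_f$ of $f$ is at least $\lambda_1$.

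By (7), the first term of (18) is at least $(1-\mu_-)n_f$. The second is at least $\mu_+(1+n_f)$. Since $\mu_+\ge\mu_-\ge0$ by (8),

$$\lambda_1\le\langle f|h+2g\rho|f\rangle,\qquad\text{and also}\qquad\lambda_1|f\rangle\langle f|\le\rho^{(1)}. \tag{19}$$

This already gives an explicit bound. The virial theorem implies $2E_{\rm kin}\le E_N$, so

$$\max\rho\le\|\sqrt\rho\|_2\,\|(\sqrt\rho)'\|_2\le\sqrt{NE_N}.$$

With $e=E_N/N$, (19) becomes $\lambda_1\le2Ng\sqrt e+Ne/\lambda_1$, that is,

$$\lambda_1\le Ng\sqrt e+\sqrt{(N^2g^2+N)\,e}. \tag{20}$$

For $Ng\le1$ the oscillator trial state gives $e\le1$, and (3) follows. From now on $Ng\ge1$. We set $\bar\rho=N/\sqrt\mu$, so that $v(\bar\rho)^2=\mu$.

### B. Density

Confining $2N$ particles to a Dirichlet box of length $\sqrt\mu$ gives $E_{2N}\le CN\mu$, by (14) and (15). Convexity then yields $\mu_-\le C\mu$.

Let $\tau(x)=\|\partial_xa_x\Psi_N\|^2$ and $\rho_2(x)=\|a_x^2\Psi_N\|^2$. Test the Schrödinger equation with $\chi(x_1)\Psi_N$, where $\chi\ge0$, and use $H_{N-1}\ge E_{N-1}$ in the other variables. The result is

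$$\int\chi\,(\tfrac12\tau+V\rho+g\rho_2)\le\mu_-\int\chi\rho+\tfrac14\int\chi''\rho . \tag{21}$$

Let $\bar n$ be the largest mean particle number in an interval of length $\xi=\mu^{-1/2}$. For any such interval $J$, choose $\chi\ge\mathbf 1_J$ supported in the tripled interval, with $|\chi''|\le C\mu$. Then (21) gives

$$\int_J(\tau+g\rho_2)\le C\mu\bar n .$$

The left side is at least $\langle E(\hat n_J,\xi)\rangle$. For a maximizing interval, the event $\hat n_J\ge\bar n/2$ carries at least half of the mean number. Hence (15) gives $v(\bar n/2\xi)^2\le C\mu$, and so $\bar n\le C\bar\rho\xi$.

Since $|(\sqrt\rho)'|^2\le\tau$, we have $\max_J\rho\le2\xi^{-1}\int_J\rho+2\xi\int_J\tau$. This proves the first of the bounds

$$\rho\le C\bar\rho,\qquad\int_{V\ge2C_0\mu}V\rho\le CN/\mu . \tag{22}$$

For the second, fix $C_0$ with $C_0\mu\ge2\mu_-$. In (21), take $\chi=0$ where $V\le C_0\mu$ and $\chi=1$ where $V\ge2C_0\mu$, with $|\chi''|\le C/\mu$.

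### C. Kinetic energy

Equation (3) is trivial for $\mu=N$, so assume $\mu=(Ng)^{2/3}\le N$. We show that

$$E_{\rm kin}\le C(\mu^2+N). \tag{23}$$

Let $\rho_{\rm TF}=(\nu-V)_+/g$ have integral $N$, which gives $\nu\le\mu$. Its Thomas-Fermi energy is

$$E_{\rm TF}=\nu N-\frac1{2g}\int(\nu-V)_+^2 .$$

As in [6], use a product state with density $\rho_{\rm TF}*\frac12e^{-|x|}$. Its kinetic energy is at most $N/8$. The smoothing raises the trap energy by $N$ and does not raise the interaction energy. Thus $E_N\le E_{\rm TF}+2N$.

For a lower bound we use the cell method [17], keeping only half of the kinetic energy. Take Neumann cells of length $\ell=a/\sqrt\mu$, with $a$ a small constant. Their single-particle levels are $\varepsilon_k=\pi^2k^2/4\ell^2$. Let $\tilde E(n)$ be the lowest energy of $n$ particles in a cell.

If $\Pi$ projects two particles onto the constant mode, then $(1-\Pi)\,\delta(x_i-x_j)\,(1-\Pi)\ge0$. The interaction in a cell is therefore at least

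$$\frac g{2\ell}\Big[n(n-1)-2n\sum_{k\ge1}\hat n_k+\sum_{k\ge1}(a_0^{\dagger2}a_k^2+\text{h.c.})\Big].$$

With $y_k^2=\langle\hat n_k\rangle$, Cauchy-Schwarz gives $|\langle a_0^{\dagger2}a_k^2\rangle|\le n(y_k^2+y_k)$.

Let $n_*=\lfloor\pi^2/16g\ell\rfloor$. For $n\le n_*$ we have $gn/\ell\le\varepsilon_1/4$, so mode $k$ contributes at least

$$\tfrac12\varepsilon_ky_k^2-\frac{gn}\ell y_k\ge-\frac{C}{k^2\ell^2}.$$

Hence

$$\tilde E(n)\ge\frac{gn^2}{2\ell}-\frac C{\ell^2}\qquad(n\le n_*). \tag{24}$$

Since $g\ell\le a$, we have $n_*\ge c/a$. For small $a$, (24) then gives $\tilde E(n_*)\ge\mu n_*$.

The energy $\tilde E$ is superadditive because the interaction is nonnegative. Consequently, for $\nu_i=\nu-\min_{\text{cell }i}V\le\mu$, the minimum of $\tilde E(n)-\nu_in$ is attained at some $n<n_*$. It is zero if $\nu_i\le0$, and otherwise at least $-\ell\nu_i^2/2g-C/\ell^2$.

At most $C\mu$ cells have $\nu_i>0$. Replacing their Riemann sum by the integral costs at most $C\ell\nu^2/g\le CN$. Therefore

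$$E_N-\tfrac12E_{\rm kin}\ge E_{\rm TF}-C(\mu^2+N),$$

and (23) follows.

Now insert (22) and (23) into (19), and use $g\bar\rho=\mu$:

$$\lambda_1\le C\mu+\frac{C(\mu^2+N)}{\lambda_1}.$$

This proves (3).

### D. Lower bound

Let $\beta=(x+\partial_x)/\sqrt2$ and $\mathcal B=\sum_j\beta_j$. The center of mass is in its ground state, so $\mathcal B\Psi_N=0$. Also $[\mathcal B,\mathcal B^\dagger]=\hat N$ and $[\mathcal B,a(f)]=-a(\beta^\dagger f)$.

The orbital $\phi_0$ is positive and even. Thus $f=\beta\phi_0$ and $\beta^\dagger\phi_0$ are odd and orthogonal to $\phi_0$. With $s=\|f\|^2=\langle\phi_0|h|\phi_0\rangle-\frac12$,

$$\langle\mathcal B^\dagger a(\phi_0)\Psi_N|a(f)\Psi_N\rangle=-\lambda_0s,$$

$$\|\mathcal B^\dagger a(\phi_0)\Psi_N\|^2\le(N-1)\lambda_0+(s+1)\lambda_1\le(N+s)\lambda_0 .$$

Since $\|a(f)\Psi_N\|^2\le\lambda_1s$, Cauchy-Schwarz gives

$$\lambda_1\ge\frac{\lambda_0\,s}{N+s},$$

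an uncertainty relation of the type used in [2]. Finally, $\lambda_0\phi_0^2\le\rho\le C\bar\rho$ implies $s\ge c\mu(\lambda_0/N)^2-\frac12$. This proves (6).

## V. Occupation of the first orbital

Assume $K\le\ln N$. We now measure lengths in units of $1/\bar\rho$ and energies in units of $\bar\rho^2$. Then $v(1)=1/K$ and $V=x^2/(2N^2K^2)$. By (22), $\rho\le C$, and the mean number of particles outside a window $|x|\le CN$ is at most $C$.

### A. Excess energy of a segment

Fix a chemical potential $\nu\le17/K^2$. On the Fock space of a Neumann segment with Hamiltonian $H_L$, define

$$\Omega_L=\min_n[E(n,L)-\nu n],\qquad\mathcal E_L=H_L-\nu\hat n-\Omega_L\ge0 .$$

For $L\ge K$, (15) and $\Omega_L\le0$ give a constant $A\ge1$ such that

$$\hat n\le K^2\mathcal E_L\qquad\text{on the sectors }\hat n>AL . \tag{25}$$

In particular, every minimizing $n$ is at most $AL$.

Divide the segment into cells of length $\ell\ge\max(K,8)$, with excess energies $\mathcal E_i$. Neumann bracketing bounds $H_L$ from below, and Dirichlet trial states with (16) bound $\Omega_L$ from above. Together they give

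$$\sum_i\mathcal E_i\le\mathcal E_L+CL\ell^{-2/3}. \tag{26}$$

Let $\hat n_j$ count the particles in the $j$th Neumann mode, which is proportional to $\cos(\pi jx/L)$. We write $\mathcal P(L,\theta)$ for the operator inequality

$$\hat n_0\le\theta L+L^{1/3}\mathcal E_L . \tag{27}$$

The central estimate is the following.

**Lemma.** *There are constants $\ell_0$ and $C_*$ with this property. Let $\ell\ge\ell_0$ be an integer, $K\le\ln\ell$, $\ell^{-1/100}\le\theta\le A$, and $L=\ell^{32}$. Then*

$$\mathcal P(\ell,\theta)\ \Longrightarrow\ \mathcal P\big(L,\;C_*(K/\ln L)^{1/4}\,\theta\big). \tag{28}$$

Its proof occupies the next two subsections. Under its hypotheses, $K$ is at most $\ln\ell$ and $1/\theta$ is at most $\ell^{1/100}$. We use this to absorb small terms by taking $\ell_0$ large.

### B. Information from the smaller scale

Let $\hat n_{0,i}$ count the particles in the constant mode of cell $i$. Put

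$$X_i=\hat n_{0,i}-\theta\ell,\qquad X=\sum_iX_i .$$

The hypothesis says that $X_i\le\ell^{1/3}\mathcal E_i$.

Let $\Pi$ project onto functions that are constant on each cell. Its particle number operator is $X+\theta L$. This operator commutes with $\hat n_0$ and dominates it, so $(\hat n_0-\theta L)_+\le X_+$.

For $f$ in the span of the modes $j\le q$, Poincaré's inequality gives $\|(1-\Pi)f\|\le(q\ell/L)\|f\|$. The projection onto these modes is therefore at most $2\Pi+2(q\ell/L)^2$, and

$$\sum_{j\le q}\hat n_j\le2(X+\theta L)+2(q\ell/L)^2\,\hat n . \tag{29}$$

Call a state *low* if it has a fixed number $n\le AL$ of particles and $\langle\mathcal E_L\rangle\le L\ell^{-2/3}$. By (26), a low state has $\sum_i\langle\mathcal E_i\rangle\le CL\ell^{-2/3}$.

The $X_i$ commute, and

$$X_+^2\le\sum_iX_i\,(X-X_i)_++\sum_iX_i^2 .$$

The factor $(X-X_i)_+$ acts on the other cells and is at most $n$. The $i$th term of the first sum thus has expectation at most $n\ell^{1/3}\langle\mathcal E_i\rangle$. By (25), $X_i^2\le A^2\ell^2+nK^2\mathcal E_i$. Hence $\langle X_+^2\rangle\le CL^2\ell^{-1/3}$.

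Together with (29), this shows that every low state satisfies

$$\langle(\hat n_0-\theta L)_+\rangle\le CL\ell^{-1/6},\qquad\sum_{j\le6L/\ell^2}\langle\hat n_j\rangle\le3\theta L . \tag{30}$$

### C. Bogoliubov inequality at an auxiliary temperature

Set $\epsilon=(K/\ln L)^{1/2}\le1$. It suffices to treat particle numbers with

$$\epsilon^{1/2}\theta L\le n\le AL,\qquad E(n,L)-\nu n-\Omega_L\le nL^{-1/3}.$$

In all other sectors the conclusion of (28) follows from $\hat n_0\le n$ and (25). Fix such an $n$, write $E=E(n,L)$, and put $K_n=n/(Lv)$. Then $1\le K_n\le\sqrt A\,K$.

Let $q$ be a power of two for which $k=q/L$ lies in $[\ell^{-4},\ell^{-2}]$. Define the shell occupation $\mathcal N_q=\sum_{q<j\le2q}\hat n_j$ and the parameters

$$\kappa=\frac{nk^2}{\theta L},\qquad\alpha=\frac{\epsilon^{3/2}}{K_n},\qquad T=\epsilon vk .$$

Consider the Gibbs state at temperature $T$ of

$$H'=H_L+\kappa(\mathcal N_q-\alpha\hat n_0).$$

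Expectations now refer to this state, and $\mathcal S$ is its entropy.

**The Gibbs state is low.** Equation (17) gives

$$F(T)\ge F(2T)\ge E-\eta,\qquad\eta=C\epsilon^2nk^2/K_n .$$

Here the terms $nL^{-2/3}$ and $T$ have been absorbed, using $k^2\ge L^{-1/4}$ and $\epsilon q\ge1$.

Since $\|H'-H_L\|\le\kappa n$, the Gibbs variational principle gives

$$\langle H_L\rangle-T\mathcal S\le E+2\kappa n,\qquad\langle H_L\rangle-2T\mathcal S\ge E-\eta .$$

Eliminating $\mathcal S$ yields $\langle H_L\rangle-E\le4\kappa n+\eta\le CL\ell^{-3}$. The state is therefore low, and (30) applies.

**Depletion into the shell.** For Hermitian $D$ and $Q$, Bogoliubov's inequality [1] reads

$$\langle D^2\rangle\,\langle[Q,[H',Q]]\rangle\ge T\,|\langle[Q,D]\rangle|^2 .$$

For each $j$ in the shell, take

$$Q=\sum_i\sqrt2\cos(\pi jx_i/L),\qquad D=i(a_0^\dagger a_j-a_j^\dagger a_0).$$

Then $D^2\le4\hat n_0\hat n_j+2\hat n_0+2\hat n_j$, and

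$$[Q,D]=i\big[2\hat n_j-2\hat n_0-2^{-1/2}(a_{2j}^\dagger a_0+a_0^\dagger a_{2j})\big].$$

By Cauchy-Schwarz, $|\langle[Q,D]\rangle|\ge\langle\hat n_0-2\hat n_j-\hat n_{2j}\rangle$.

The interaction commutes with $Q$, so $[Q,[H_L,Q]]\le8\pi^2nk^2$. The double commutator with $\mathcal N_q-\alpha\hat n_0$ is a one-body operator. Its single-particle norm is at most 8, and it involves only modes up to $6q$. By (30), it contributes at most $24\kappa\theta L=24nk^2$.

Now sum over the shell. On the left use

$$\hat n_0\mathcal N_q\le\theta L\,\mathcal N_q+n(\hat n_0-\theta L)_+$$

together with (30). On the right use Jensen's inequality and $Tq/(nk^2)=\epsilon/K_n$. This gives

$$4\theta L\langle\mathcal N_q\rangle+CL^2\ell^{-1/6}\ge\frac{c\,\epsilon}{K_n}\Big(\langle\hat n_0\rangle-\frac{3n}q\Big)_+^2 . \tag{31}$$

Minimizing over $\langle\hat n_0\rangle$,

$$\langle\mathcal N_q-\alpha\hat n_0\rangle\ge-\frac{C\epsilon^2\theta L}{K_n}-\frac{3\alpha n}q-\frac{CL\ell^{-1/6}}\theta .$$

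For large $\ell$, the last two terms can be absorbed into the first.

**Return to an operator inequality.** The operator $H'$ is bounded below by its free energy. Hence

$$H'\ge\langle H_L\rangle-T\mathcal S+\kappa\langle\mathcal N_q-\alpha\hat n_0\rangle\ge E-\eta-C\kappa\epsilon^2\theta L/K_n .$$

We have $\eta/\kappa=C\epsilon^2\theta L/K_n$ and $H_L-E\le\mathcal E_L$. Therefore

$$\alpha\hat n_0\le\mathcal N_q+\kappa^{-1}\mathcal E_L+C\epsilon^2\theta L/K_n . \tag{32}$$

This holds in every state of the sector, and the auxiliary temperature has disappeared.

There are at least $c\ln L$ admissible shells, and they are disjoint. By (29), the hypothesis and (26),

$$\sum_q\mathcal N_q\le3\theta L+2\ell^{1/3}\mathcal E_L .$$

Average (32) over the shells. Since $\kappa^{-1}\le\epsilon^{-1/2}L^{1/4}$ and $\alpha^{-1}\le C\ln L$, we obtain

$$\hat n_0\le C\theta L\Big(\frac K{\epsilon^{3/2}\ln L}+\epsilon^{1/2}\Big)+L^{1/3}\mathcal E_L .$$

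Both terms in the parentheses equal $(K/\ln L)^{1/4}$. This proves the lemma.

### D. Iteration and return to the trap

Let $L_0=\lceil e^{C_1K}\rceil$ with $C_1$ a large constant, and put

$$L_p=L_0^{32^p},\qquad\theta_p=A\,2^{-p(p+1)/2}.$$

Equation (25) gives $\mathcal P(L_0,A)$. For large $C_1$ we have $C_*(K/\ln L_p)^{1/4}\le2^{-p}$ and $\theta_p\ge L_p^{-1/100}$. By induction, $\mathcal P(L_p,\theta_p)$ holds for all $p$ and all $\nu\le17/K^2$.

If $L_0>\sqrt N$, then $\ln N/K$ is bounded and (4) is trivial. Otherwise take the largest $p$ with $L:=L_p\le\sqrt N$. It satisfies

$$p\ge\log_{32}(\ln N/K)-C. \tag{33}$$

Divide the line into cells of length $L$, and let $V_i$ be the minimum of $V$ in cell $i$. By (8), the increments $E(n+1,L)-E(n,L)+V_i$ are nondecreasing in $n$.

Fill the $N$ smallest increments, and let $\nu$ be the largest one used. This gives integers $n_i$ with $\sum n_i=N$, each minimizing $E(n,L)-(\nu-V_i)n$.

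Each cell within $|x|\le N$ has $L$ increments that are at most

$$\frac{E(2L,L)}L+\frac1{2K^2}\le\frac{17}{K^2}.$$

There are at least $N/L$ such cells, so $\nu\le17/K^2$. It follows that $n_i\le AL$. It also follows that the occupied cells lie within $|x|\le CN$, where $V-V_i\le CL/N$.

A product of Dirichlet states with these particle numbers, together with (16), gives

$$E_N\le\sum_i[E(n_i,L)+V_in_i]+CNL^{-2/3}.$$

Let $\mathcal E_i$ now denote the excess energy of cell $i$ at chemical potential $\nu-V_i$. Neumann bracketing shows that $\sum_i\langle\mathcal E_i\rangle\le CNL^{-2/3}$ in the true ground state.

Let $W$ be the union of the cells meeting the window introduced at the start of this section, so that $|W|\le CN$. Applying (27) in each cell,

$$\sum_{i\subset W}\langle\hat n_{0,i}\rangle\le C\theta_pN+CNL^{-1/3}\le C\theta_pN .$$

Cauchy-Schwarz then gives $\|a(\mathbf 1_W)\Psi_N\|\le CN\sqrt{\theta_p}$.

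The kernel of $\rho^{(1)}$ is nonnegative, and $\lambda_0\phi_0^2\le\rho\le C$. Splitting $\phi_0$ into its parts inside and outside $W$, we find

$$\sqrt{\lambda_0}\le\frac C{\sqrt{\lambda_0}}\,\|a(\mathbf 1_W)\Psi_N\|+\Big(\int_{W^c}\rho\Big)^{1/2}\le CN\sqrt{\frac{\theta_p}{\lambda_0}}+C .$$

Hence $\lambda_0\le CN\sqrt{\theta_p}$. With (33) this is (4), and the proof of the theorem is complete.

## VI. Discussion and Conclusions

Along no sequence of couplings do two natural orbitals remain macroscopically occupied as $N\to\infty$. A macroscopic $\lambda_1$ would require $K$ to stay bounded, by (3). But every macroscopic occupation is already lost when $K\ll\ln N$, by (4). In particular, there is no condensate at any fixed Lieb-Liniger parameter in the trap center, nor at any stronger coupling. In terms of $G_1$, condensation is excluded for $G_1\gg(N/\ln N)^{3/2}$.

Equation (20) also tests the two-mode prediction at finite $N$, with no unknown constants. For $G_1=10$, a Gaussian of width $2.2$ gives $e<3.54$. Then $\lambda_1/N<0.23$ at $N=500$ and $\lambda_1/N<0.025$ at $N=10^4$. The large-$G_1$ formula of [4] gives about $0.35$ in both cases.

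The origin of the discrepancy is visible in the energies. At large $G_1$, the energies per particle of the Gaussian, two-mode and Thomas-Fermi states are $0.750$, $0.733$ and $0.725$ times $G_1^{2/3}$. The second mode improves on a Gaussian profile, but a single orbital of unrestricted shape does better still.

Whenever a condensate is present and $\mu\ge\sqrt N$, (3) and (6) show for large $N$ that $\lambda_1$ is of order $\mu$. Phase-fluctuation theory [8] predicts that a finite condensate fraction survives down to $K$ of order $\ln N$. In that case (6) gives $\lambda_1/N\ge c/\ln N$ at the crossover, and the exponent of $\ln N$ in (5) is optimal. We have not proved this survival, and the theorem does not depend on it. The decay in (4) is also slower than the power law in $N$ expected at fixed $K$.

The proof is specific to one dimension, through the ordered sector and the Bethe equations. For the two-dimensional gas, the Gross-Pitaevskii limit theorem [18] gives complete condensation at fixed interaction measure. We make no statement there that is uniform in the coupling.
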